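\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Hilb}{Hilb}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\ft{\mathfrak{t}}
\def\fm{\mathfrak{m}}
\def\tX{\tilde X}
\def\tC{\tilde C}
\def\tD{\tilde D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Every reduced curve germ is $\QQ$-Cartier]
{Every reduced curve germ is $\QQ$-Cartier on a Gorenstein surface with rational homology sphere link}
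\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baja, L\'aszl\'o and N\'emethi proved two formulae for the delta invariant of those curve singularities which are $\QQ$-Cartier divisors on a ($\QQ$-Gorenstein) normal surface germ with rational homology sphere link. We show that every reduced curve germ has such an embedding, even with a Gorenstein ambient space, so both formulae apply to all reduced curves. Moreover, a single embedded resolution graph serves all curves with a given number of branches and bounded delta invariant. Finally, we prove that the ambient space cannot always be a splice quotient, a class on which the formulae are purely topological.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $C$ be a reduced curve germ on a complex normal surface singularity $X$. By Blache \cite{Bl}, the delta invariant $\delta(C)$ differs from the embedded topological invariant $\chi(-l'_C)$ by a term which depends only on the class of $C$ in the local divisor class group (the notation is recalled in Section \ref{s:prel}). When $X$ is rational this group is finite, and the term was computed from the resolution graph in \cite{CLMN}. In general the group has positive dimension and the term is hard to control.

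Baja, L\'aszl\'o and N\'emethi \cite[Theorem 3.1]{BLN} determined it when the link of $X$ is a rational homology sphere ($\QQ HS^3$) and $C$ is $\QQ$-Cartier. Their two formulae state that
\begin{equation}\label{eq:BLN}
\delta(C)=\chi(-l'_C)-\chi(r_h)+p_g(X)_h-p_g(X)
\end{equation}
holds for $h=-h_C$ and, if $X$ is $\QQ$-Gorenstein, also for $h=[Z_K]+h_C$.

Since $\delta(C)$ is an invariant of the abstract curve, the scope of this theorem depends on which curves have such an embedding. The main examples in \cite{BLN} are the generic orbits of weighted homogeneous surfaces, whose value semigroups are the representable semigroups studied in \cite{LN,BL,BLNa}. End curves give further examples; those with complete intersection semigroups are treated in \cite{AMO}. All these curves are very special. The stronger requirement that $C$ be Cartier is a real restriction, since it forces $C$ to be smoothable.

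\subsection{}
We prove that the hypotheses of \cite{BLN} put no restriction on the curve.

The main result is Theorem \ref{thm:main}. For every $r$ and $d$ it provides one $\QQ HS^3$ resolution graph $\Gamma_{r,d}$ with $r$ arrows, such that \emph{every reduced curve germ with $r$ branches and $\delta\le d$ is a $\QQ$-Cartier divisor on a Gorenstein normal surface singularity with embedded resolution graph $\Gamma_{r,d}$}. The curve is prescribed up to analytic isomorphism, and the bound on $\delta$ is necessary for a common graph.

Thus both formulae \eqref{eq:BLN} apply to every reduced curve. The theorem also shows that their analytic term cannot be replaced by a topological one, even on Gorenstein surfaces and even up to a universally bounded error. Another consequence is that every reduced curve germ is a cyclic quotient of a smoothable Gorenstein curve (Corollary \ref{cor:main}).

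On a splice quotient the right hand side of \eqref{eq:BLN} is topological \cite{N12}. So one would like to choose $X$ in this class for every $C$. In Section \ref{s:splice} we prove that this is impossible, already for certain unions of lines.

\section{Preliminaries}\label{s:prel}

\subsection{Resolutions and lattices}
We follow the notation of \cite{BLN}; see \cite{Nbook} for background. \emph{All surface singularities are normal and have $\QQ HS^3$ link.} For the ones we construct, this will be verified. So the exceptional set $E=\bigcup_vE_v$ of a good resolution $\tX\to X$ is a tree of rational curves. We regard $\tX$ as a germ along $E$, and $\val(v)$ is the number of other exceptional curves which meet $E_v$.

Let $L$ be the lattice generated by the $E_v$. Its dual $L'$ is generated by the cycles $E_v^*$ with $(E_u^*,E_v)=-\delta_{uv}$, whose coefficients are all positive. Put $H=L'/L$, and let $r_h$ be the representative of $h\in H$ with coefficients in $[0,1)$. We write $Z_K=-c_1(\omega_{\tX})$ and $\chi(l')=(Z_K-l',l')/2$. The natural line bundle $\cO_{\tX}(l')$ is the unique one whose $|H|$-th power is associated with the integral cycle $|H|l'$. The equivariant geometric genera are $p_g(X)_h=h^1(\cO_{\tX}(-r_h))$. Note that there are integral cycles $A\ge E$ with all the numbers $-(A,E_v)$ as large as we wish, namely the multiples of $|H|\sum_vE_v^*$.

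A \emph{cut} is a finite union of disjoint smooth discs, transversal to $E$ at smooth points of $E$. An \emph{embedded resolution} of a reduced curve $C\subset X$ is a good resolution on which the strict transform $\tC$ is a cut. Its \emph{graph} is the weighted dual tree, with one numbered arrow for each branch. We set $l'_C=\sum_v(\tC,E_v)E_v^*$ and $h_C=[l'_C]$.

A nonzero section $u$ of a line bundle $\cL$ over $\tX\setminus E$ is meromorphic along $E$. Write $\dv u=l+B$, where $l\in L$ and $B\ge0$ has no exceptional component. Intersecting with the $E_v$ gives
\begin{equation}\label{eq:div}
l=c_1(\cL)+\sum_v(B,E_v)E_v^*\ \ge\ c_1(\cL).
\end{equation}
In particular, if $c_1(\cL)=0$ then $u$ is holomorphic on $\tX$, and it either vanishes along the whole of $E$ or trivializes $\cL$.

\subsection{Consequences of the vanishing theorem}
If $\cN$ is nef, that is, it has degree $\ge0$ on each $E_v$, then $H^1(\omega_{\tX}\otimes\cN)=0$ by the Grauert--Riemenschneider theorem. By Serre duality, $H^0(\cO_l(l)\otimes\cN^{-1})=0$ for every integral cycle $l>0$.

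\begin{lemma}\label{lem:cut}
Let $\tD$ be a cut, possibly empty, and let $\cF$ be a line bundle such that $\cF(-\tD)$ has degree $\ge\val(v)$ on each $E_v$. Then every section of $\cF|_{\tD}$ which vanishes at $\tD\cap E$, including the zero section, extends to a section of $\cF$ whose divisor is a cut. If $\tD$ is empty, this cut can be chosen to avoid any given finite subset of $E$.
\end{lemma}

\begin{proof}
A line bundle on $E$ is determined by its degrees. Hence $\cF|_E$ has a section whose zeros are simple, lie in the smooth locus of $E$ and include $\tD\cap E$. The position of the other zeros on each $E_v$ is arbitrary. This section glues with the given one to a section on the nodal curve $E+\tD$. As $\omega_{\tX}(E)$ has degree $\val(v)-2$ on $E_v$, we have $H^1(\cF(-E-\tD))=0$, so the glued section extends to $\tX$. Its divisor is a cut because its zeros on $E$ are simple.
\end{proof}

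The equality case of the next lemma is \cite[Theorem 1.3(2)]{CLMN}.

\begin{lemma}\label{lem:delta}
Let $\cN$ be a nef line bundle with a section whose divisor is $\tC+l$. Here $l\in L_{\ge0}$, and $\tC$ is the strict transform of a reduced curve $C$, not necessarily a cut. Then
$$\delta(C)\ge h^1(\cN^{-1})-p_g(X),$$
with equality if $l=0$ and $\tC$ is a cut.
\end{lemma}

\begin{proof}
Put $W=\tC+l$. The kernel of $H^0(\cO_W)\to H^0(\cO_{\tC})$ is $H^0(\cO_l(l)\otimes\cN^{-1})=0$. So $H^0(\cO_W)$ lies in the normalization of $\cO_C$, and the image of $\cO_X$ in it is $\cO_C$. The sequence $0\to\cN^{-1}\to\cO_{\tX}\to\cO_W\to0$ gives
$$\dim H^0(\cO_W)/\cO_C=h^1(\cN^{-1})-p_g(X)+h^1(\cO_W).$$
If $W$ is a cut, then $H^0(\cO_W)$ is the whole normalization and $h^1(\cO_W)=0$.
\end{proof}

\subsection{Cyclic covers}\label{ss:covers}
We use the following case of the Hirzebruch--Jung method.

\begin{lemma}\label{lem:cover}
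Let $N$ be a prime, and let $\sigma$ be a holomorphic section of $\cL^{-N}$ with divisor $M+B$, where $B$ is a cut and no coefficient of $M\in L$ is divisible by $N$. Then
$$\cO_{X'}=\bigoplus_{i=0}^{N-1}H^0(\tX\setminus E,\cL^i),$$
with the multiplication given by $\sigma:\cL^N\to\cO_{\tX}$, is the local ring of a normal surface singularity with $\QQ HS^3$ link.
\end{lemma}

\begin{proof}
The cyclic cover of $\tX$ defined by $\sigma$ is smooth over $\tX\setminus E$. Its normalization $Y$ is totally ramified along each $E_v$, so the preimage of $E$ maps homeomorphically onto $E$. The Stein factorization of $Y\to X$ contracts this preimage to one normal point, with the stated local ring. The singular points of $Y$ lie over double points of $E\cup B$, where $Y$ is the normalization of some $\{z^N=x^py^q\}$. They are resolved by strings of rational curves, which either subdivide an edge or are attached at one end only. The result is again a tree of rational curves.
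\end{proof}

The strings depend only on $(N,p,q)$, and the other self-intersections follow from the projection formula. So the resulting graph depends only on $N$ and on the graph of $\dv\sigma$ with its multiplicities. The same holds if we first blow up some points of $\tX$, provided that $\dv\sigma$ keeps normal crossings and that no two intersecting components both have multiplicity divisible by $N$. Indeed, each double point then still has a single preimage, and each exceptional curve has an irreducible preimage.

\subsection{Curves and residues}\label{ss:res}
Let $C$ be a reduced curve germ with $r$ branches. We identify the normalization of $\cO_C$ with $\bar\cO=\prod_{j=1}^r\CC\{t_j\}$, and we put $\ft=\prod_jt_j\CC\{t_j\}$. The conductor has codimension at most $2\delta(C)$ in $\bar\cO$, hence $\ft^{2\delta(C)}\subset\cO_C$. The dualizing module $\omega_C$ consists of meromorphic $1$-forms on the normalization, and it contains the holomorphic ones with codimension $\delta(C)$. See \cite[Chapter IV]{Se}.

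If $\tX$ is an embedded resolution of $C\subset X$, the Poincar\'e residue defines a surjection
\begin{equation}\label{eq:res}
H^0(\tX\setminus E,\omega_{\tX}(\tC))\longrightarrow\omega_C .
\end{equation}
This is adjunction: apply $\Hom(-,\omega_X)$ to $0\to I_C\to\cO_X\to\cO_C\to0$.

\section{Embedding an arbitrary reduced curve}\label{s:main}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For a nonempty set $\mathcal C$ of reduced curve germs the following are equivalent.
\begin{enumerate}[(i)]
\item The members of $\mathcal C$ have the same number of branches, and their delta invariants are bounded.
\item There is a graph $\Gamma$ such that every member of $\mathcal C$ is isomorphic to a $\QQ$-Cartier divisor on a Gorenstein normal surface singularity with $\QQ HS^3$ link, with embedded resolution graph $\Gamma$.
\end{enumerate}
In particular, every reduced curve germ is a $\QQ$-Cartier divisor on such a singularity.
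\end{thm}

\begin{rem}
One cannot replace `$\QQ$-Cartier' by `Cartier'. The equation of a Cartier curve on a normal surface is a smoothing of it, and there are non-smoothable curves \cite{Mu}. Nor can one ask for an integral homology sphere link, because the class group is then torsion free.
\end{rem}

The proof is given in \ref{ss:proof}, after three constructions. The first puts the curve on a surface with $\QQ HS^3$ link. The second makes it $\QQ$-Cartier and the third makes the surface Gorenstein, both without changing the curve.

\subsection{A common graph}
We enlarge the local ring of a curve one generator at a time, by cyclic covers of the surface. To get the same graph for different curves, we also need covers of the same topological type which add nothing outside the conductor. We obtain them by twisting with a numerically trivial line bundle. That such twists remove sections is familiar from the theory of Abel maps \cite{NN}.

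\begin{prop}\label{prop:one}
Fix $r,c\ge1$. There is a graph $\Gamma$ such that every reduced curve germ $C$ with $r$ branches and $\ft^c\subset\cO_C$ embeds in a normal surface singularity with $\QQ HS^3$ link, with embedded resolution graph $\Gamma$.
\end{prop}

\begin{proof}
A \emph{model} for $C$ consists of a reduced curve $D\subset X$, an embedded resolution $\tX$, an identification $\cO_{\tD}=\bar\cO$, and a line bundle $\cP$ on $\tX$ with $c_1(\cP)=0$, such that
\begin{enumerate}
\item[(M1)] $\cO_D\subset\cO_C$ inside $\bar\cO$;
\item[(M2)] for every $k\ge1$, every section of $\cP^k$ vanishes to order $\ge c$ on each disc of $\tD$.
\end{enumerate}

\emph{Step 1: an initial model, independent of $C$.}
Let $X_0=\{x^2+y^3+z^7=0\}$ and fix a good resolution. The line bundles with $c_1=0$ form the group $H^1(\cO_{\tX_0})\cong\CC$. Let $\cP$ be a nontrivial one; all its positive powers are nontrivial. Choose $r$ disjoint smooth discs, each with intersection multiplicity $c$ with $E$, and let $D_0$ be their image. By \eqref{eq:div}, the elements of $\fm_{X_0}$ and the sections of $\cP^k$, $k\ge1$, vanish along $E$. So they vanish to order $\ge c$ on the discs, and $\cO_{D_0}\subset\CC+\ft^c\subset\cO_C$. Pulling $\cP$ back to an embedded resolution of $D_0$ gives a model.

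\emph{Step 2: enlarging a model.}
Suppose that $C$ has a model $(D\subset X,\cP)$ with graph $\Gamma$, and let $\nu\in\ZZ_{>0}^r$. We construct a model $(D'\subset X',\cP')$ with $\cO_D\subset\cO_{D'}$, whose graph depends only on $(\Gamma,\nu)$. There are two variants.
\begin{enumerate}[(a)]
\item We are given some $w\in\cO_C$ with order vector $\nu$. Put $\cL=\cO_{\tX}$ and $\epsilon=1$. We will get $w\in\cO_{D'}$.
\item No element is given. Put $w=(t_j^{\nu_j})_j\in\bar\cO$ and $\cL=\cP$, and let $\epsilon$ generate $\cL|_{\tD}$.
\end{enumerate}

Choose an integral cycle $M=\sum_vM_vE_v\ge E$ with $-(M+\tD,E_v)\ge\val(v)$ for all $v$, and a prime $N>\max_vM_v$. These choices depend only on $\Gamma$. Let the disc $\tD_j$ meet $E_{v_j}$. As a section of $\cL^{-N}(-M)|_{\tD}$, the element $w^N\epsilon^{-N}$ has order
$$b_j=N\nu_j-M_{v_j}\ge1$$
on $\tD_j$. By Lemma \ref{lem:cut} there is a section $\sigma$ of $\cL^{-N}$ with
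$$\sigma|_{\tD}=w^N\epsilon^{-N},\qquad \dv\sigma=M+B,$$
where $B$ is a cut. Let $X'$ be the singularity given by Lemma \ref{lem:cover}.

The $N$-th root $w\epsilon^{-1}$ of $\sigma|_{\tD}$ lifts $\tD$ to the cover. Let $D'\subset X'$ be the image of this lift. Then $\cO_{D'}$ is the image of the homomorphism
\begin{equation}\label{eq:lift}
\cO_{X'}\to\bar\cO,\qquad (u_i)_{i=0}^{N-1}\longmapsto\sum_i u_i|_{\tD}\,\epsilon^{-i}w^i .
\end{equation}
It contains $\cO_D$, so its normalization is $\bar\cO$. In case (a) it equals $\cO_D[w]$. In case (b) it is contained in $\cO_D+\ft^c$, by (M2). Thus (M1) holds for $D'$ in both cases.

Next we determine the graph. The disc of $B$ through $\tD_j\cap E$ has intersection multiplicity $b_j$ with $\tD_j$, and both discs are transversal to $E$. We separate them by $b_j$ blow-ups. This creates a chain of curves along which $\sigma$ has the consecutive multiplicities $M_{v_j}+1,\dots,N\nu_j$, and the two discs meet the last curve at different points. So \ref{ss:covers} applies, and gives a resolution $\tX'$ of $X'$ which maps to $\tX$. The normalized cover is unramified near $\tD_j$. Hence the lift of $\tD_j$ is a transversal disc on the irreducible preimage of the last curve. Therefore $\tX'$ is an embedded resolution of $D'$, and its graph depends only on $(\Gamma,\nu)$.

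Finally, let $\cP'$ be the pull-back of $\cP$. A section of $\cP'^k$ is a tuple of sections $u_i$ of $\cP^k\otimes\cL^i$, and its restriction to $\tD'$ is given by the formula in \eqref{eq:lift}. In both cases $\cP^k\otimes\cL^i$ is a positive power of $\cP$. So (M2) is inherited.

\emph{Step 3: iteration.}
Choose $c'\ge1$ with $\ft^{c'}\subset\cO_{D_0}$, and fix a finite sequence of vectors in which each element of $\{1,\dots,c'\}^r$ occurs $rc'$ times. These data are independent of $C$. The space $\fm_C/\ft^{c'}$ has dimension less than $rc'$. Adding elements of $\ft^{c'}$ if necessary, we can represent a basis of it by elements whose order vectors lie in $\{1,\dots,c'\}^r$. Assign these elements to distinct terms of the sequence equal to their order vectors. Starting from the initial model, apply Step 2 along the sequence, using (a) at the assigned terms and (b) at the others. The last model has $\cO_D=\cO_C$, and its graph is independent of $C$.
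\end{proof}

\subsection{Making the curve $\QQ$-Cartier}
We now blow up along a cut and omit the last curves, as in the construction of sandwiched singularities \cite{Sp,dJvS}. This enlarges the local ring of the surface. We use residues to show that the local ring of the curve stays the same.

\begin{prop}\label{prop:two}
Let $C\subset X$ be any reduced curve, with embedded resolution graph $\Gamma$. There is a $\QQ$-Cartier curve $C'\cong C$ on a normal surface singularity $X'$ with $\QQ HS^3$ link, with an embedded resolution graph which depends only on $\Gamma$.
\end{prop}

\begin{proof}
Choose $A\in L$ with $d_v:=-(A,E_v)\ge\val(v)$ for all $v$. Since the coefficients of $l'_C$ are positive, we can choose a positive multiple $n$ of $|H|$ such that the integral cycle $M=nl'_C-A$ satisfies
\begin{equation}\label{eq:M}
M\ge E\qquad\text{and}\qquad M\ge Z_K+l'_C .
\end{equation}
The line bundle $\cO_{\tX}(n\tC+M)$ has degree $d_v$ on $E_v$. By Lemma \ref{lem:cut} it has a section whose divisor is a cut $B$ disjoint from $\tC$. Hence there is a meromorphic function $f$ on $\tX$ with
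$$\dv f=n\tC+M-B .$$

Let $B_i$ be a disc of $B$, meeting $E_v$. Take local coordinates with $E_v=\{x=0\}$ and $B_i=\{y=0\}$. Blow up $M_v$ times, each time at the point where the strict transform of $B_i$ meets the exceptional set. The function $f$ has order $M_v-k$ along the $k$-th new curve. The last curve $F_i$ is $\{x=0\}$ in the chart $(x,y')$ with $y=x^{M_v}y'$, and $f$ has order zero along it.

Do this for all $i$, and let $E'$ be the union of all the compact curves except the $F_i$. It is a connected negative definite tree of rational curves. By Grauert's criterion, a small neighbourhood $\tX'$ of $E'$ is a resolution of a normal singularity $X'$. Let $C'$ be the image of $\tC$ in $X'$. Its graph is obtained from $\Gamma$ by lowering each $E_v^2$ by $d_v$ and attaching to $v$ exactly $d_v$ strings, each made of $M_v-1$ curves of self-intersection $-2$. The only poles of $f$ are the strict transforms of the $B_i$, which miss $E'$. So $f\in\cO_{X'}$, and its divisor on $X'$ is $nC'$.

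Functions on $X$ pull back to $X'$, hence $\cO_C\subset\cO_{C'}\subset\bar\cO$. It remains to prove $\delta(C')\ge\delta(C)$. Let $\theta\in\omega_C$. By \eqref{eq:res}, $\theta$ is the residue of a section $\eta$ of $\omega_{\tX}(\tC)$ over $\tX\setminus E$. Since $c_1(\omega_{\tX}(\tC))=-Z_K-l'_C$, the inequalities \eqref{eq:div} and \eqref{eq:M} show that $\eta$ has a pole of order at most $M_v$ along $E_v$. So near $B_i\cap E_v$ we have
$$\eta=a\,x^{-M_v}\,dx\wedge dy=a\,dx\wedge dy'$$
with $a$ holomorphic. Thus $\eta$ has no pole along any $F_i$, and it is a section of $\omega_{\tX'}(\tC)$ over $\tX'\setminus E'$. Applying \eqref{eq:res} on $X'$ gives $\theta\in\omega_{C'}$. Therefore $\omega_C\subset\omega_{C'}$, and $\delta(C)\le\delta(C')$ by \ref{ss:res}.
\end{proof}

\subsection{Making the surface Gorenstein}
We use the standard double cover $\cO_X\oplus\omega_X$ (compare \cite{Re}), and we place the curve in its branch locus.

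\begin{prop}\label{prop:three}
Let $C\subset X$ be a reduced $\QQ$-Cartier curve, with embedded resolution graph $\Gamma$. There is a $\QQ$-Cartier curve $C'\cong C$ on a Gorenstein normal surface singularity $X'$ with $\QQ HS^3$ link, with an embedded resolution graph which depends only on $\Gamma$.
\end{prop}

\begin{proof}
Choose $M=E+2A$, with $A\in L_{\ge0}$, such that $\omega_{\tX}^{-2}(-M-\tC)$ has degree $\ge\val(v)$ on each $E_v$. Lemma \ref{lem:cut}, applied to the zero section on $\tC$, gives a section $\sigma$ of $\omega_{\tX}^{-2}$ with divisor $M+B$, where $B$ is a cut containing $\tC$. The coefficients of $M$ are odd. By Lemma \ref{lem:cover}, $\cO_{X'}=\cO_X\oplus\omega_X$ defines a normal singularity with $\QQ HS^3$ link.

We have $\omega_{X'}=\Hom_{\cO_X}(\cO_{X'},\omega_X)$. Multiplying the second projection by $a+\eta\in\cO_{X'}$ gives the map $b+\xi\mapsto a\xi+b\eta$. Since $\Hom(\omega_X,\omega_X)=\cO_X$, this projection freely generates $\omega_{X'}$. So $X'$ is Gorenstein.

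As $\sigma$ vanishes on $\tC$, the product of two elements of $\omega_X$ lies in $I_C$. Hence $I_C\oplus\omega_X$ is an ideal with quotient $\cO_C$, and it is the radical of $I_C\cO_{X'}$. Thus the reduced preimage $C'$ of $C$ is isomorphic to $C$. If $\dv f=nC$ on $X$, then $\dv f=2nC'$ on $X'$.

The normalized double cover of $\tX$ has an $A_1$-point over each double point of $E\cup B$. Resolving these points gives an embedded resolution of $C'$, whose graph depends only on $\Gamma$ and $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and consequences}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), with $r$ branches and $\delta\le d$. Apply Proposition \ref{prop:one} with $c=2d+1$, then Proposition \ref{prop:two}, then Proposition \ref{prop:three}. The resulting graph $\Gamma_{r,d}$ depends only on $r$ and $d$.

Assume (ii). The number of branches is the number of arrows. Choose an integral cycle $l>0$, depending only on $\Gamma$, such that $\omega_{\tX}^{-1}(-\tC-l)$ is nef. By Lemma \ref{lem:delta} and the vanishing theorem,
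$$\delta(C)\le h^1(\cO_{\tX}(-\tC))=h^1(\cO_l(-\tC)).$$
The last sheaf has a filtration whose quotients are line bundles on the curves $E_v$, with degrees determined by $\Gamma$. This bounds $\delta(C)$.
\end{proof}

\begin{cor}\label{cor:main}
(a) Every reduced curve germ has an embedding for which \eqref{eq:BLN} holds with both $h=h_C$ and $h=-h_C$.

(b) For every $d$ there are a $\QQ HS^3$ graph and a class $h\in H$ such that $p_g(X)_h-p_g(X)$ takes at least $d+1$ consecutive values on the Gorenstein singularities with this graph.

(c) Every reduced curve germ is the quotient of a smoothable reduced Gorenstein curve germ by a finite cyclic group acting freely off the origin.
\end{cor}

\begin{proof}
For (a), apply \cite[Theorem 3.1]{BLN} and note that $[Z_K]=0$. For (b), embed the curves $y^2=x^{2k+1}$, $0\le k\le d$, with graph $\Gamma_{1,d}$. Their delta invariants are $0,\dots,d$, while the first two terms on the right of \eqref{eq:BLN} depend only on the graph.

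For (c), let $n$ be the order of $C$ in the class group of $X$, and write $\dv f=nC$. The normalization $Y$ of $\{t^n=f\}$ is a cyclic cover of $X$, unramified off the origin. A nowhere vanishing $2$-form on the punctured germ pulls back, so $Y$ is Gorenstein. The function $t$ cuts out the reduced preimage of $C$, which is therefore Gorenstein and smoothable. Its quotient is $C$.
\end{proof}

Part (b) contrasts with \cite[Corollary 3.5]{BLN}, by which $p_g(X)_h-p_g(X)_{-h}$ is topological on these singularities. Part (c) is a geometric counterpart of the fact that every numerical semigroup is a quotient of a symmetric one \cite{RG}.

\subsection{Example}
The graphs $\Gamma_{r,d}$ are very large, but Proposition \ref{prop:two} can be seen on a small one. The minimal good resolution of $X=\{x^2+y^3+z^7=0\}$ has a central $(-1)$-curve $E_0$, which meets curves $E_1,E_2,E_3$ of self-intersections $-2,-3,-7$. We have $Z_K=(2,1,1,1)$ and $E_3^*=(6,3,2,1)$. The divisor of $z$ is $E_3^*$ plus a disc on $E_3$, whose image is the ordinary cusp. A transversal disc at any other point of $E_3\setminus E_0$ has smooth image, since $z$ has order one on it.

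For either curve take $A=2E_3^*$ and $n=4$, so that $M=2E_3^*$ satisfies \eqref{eq:M}. This $A$ is smaller than in the proof, but the cut $B$ still exists. Indeed, the line bundle comes from the minimal resolution, whose exceptional curve is irreducible of arithmetic genus one. It has degree two there, so its restriction has no base points, and sections extend by the vanishing theorem. In the new graph $E_3^2=-9$, and $E_3$ carries the arrow and two new $(-2)$-curves. Both the cusp and the smooth germ are $\QQ$-Cartier curves with this graph.

\section{Can the ambient space be a splice quotient?}\label{s:splice}

\subsection{}
The splice quotients of Neumann and Wahl \cite{NW05} include the rational singularities, as well as the weighted homogeneous and the minimally elliptic ones with $\QQ HS^3$ link, see \cite{NW10}. We show that Theorem \ref{thm:main} fails in this class, even for one curve and without the Gorenstein condition.

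\begin{thm}\label{thm:splice}
Let $D\subset\PP^{g-1}$ be a very general canonical curve of genus $g\ge24$. There is a number $r_0(g)$ such that, for every finite set $P\subset D$ with $|P|>r_0(g)$, the union of lines $C_P\subset\CC^g$ over $P$ is not isomorphic to a $\QQ$-Cartier divisor on any splice quotient.
\end{thm}

The idea is that two such embeddings with the same combinatorial data are joined by a line of embeddings. Since $\delta$ is topological, this line produces a rational curve in the moduli space $\cM_g$.

\subsection{Preliminaries on splice quotients}
Fix the minimal good resolution graph of a splice quotient. Let $z=(z_i)$ be variables indexed by its ends (two variables if there is only one vertex), with the usual diagonal action of $H$. We use the following facts.

\begin{enumerate}
\item[(S1)] \cite[Theorem 7.2]{NW05}, \cite{NW10}, \cite[\S4]{Ok}. For each choice of admissible monomials, the systems $F$ of splice diagram equations lie in a vector space of tuples of $H$-eigenfunctions in $\CC\{z\}$. They form the subset where finitely many minors in the coefficients of the admissible monomials are nonzero. Each $F$ defines an isolated complete intersection surface singularity, which is the universal abelian cover of its quotient $X_F$ by $H$. The germ $X_F$ has the given graph, and $z_i$ is a section of $\cO(-E_i^*)$ whose divisor is a transversal disc, called an end curve. Every splice quotient with this graph is of the form $X_F$.
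\end{enumerate}
The stated property of the $z_i$ persists if we blow up double points of the union of $E$ and the end curves. On any resolution obtained in this way we have:
\begin{enumerate}
\item[(S2)] \cite[\S4]{N12}, \cite[\S4]{Ok}. The sections of $\cO_{\tX}(-l')$ are the convergent series in those monomials $z^\alpha$ for which $\sum_i\alpha_iE_i^*-l'\in L_{\ge0}$.
\item[(S3)] \cite[\S4.1]{N12}. The number $h^1(\cO_{\tX}(l'))$ depends only on the graph and on $l'\in L'$.
\end{enumerate}

We also need an elementary estimate. Let $C\subset\CC^e$ have $r$ smooth branches with distinct tangents. Let $P\subset\PP^{e-1}$ be the set of these tangents, and $\HF_P$ its Hilbert function. The image of $\cO_C\cap\ft^k$ in $\ft^k/\ft^{k+1}=\CC^r$ contains the values on $P$ of all forms of degree $k$. Hence
\begin{equation}\label{eq:HF}
\delta(C)\le\sum_{k\ge0}\big(r-\HF_P(k)\big),
\end{equation}
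with equality if $C$ is isomorphic to a union of lines.

\subsection{Proof of Theorem \ref{thm:splice}}
Let $p(k)=(2k-1)(g-1)$ be the Hilbert polynomial of a canonical curve. By Gotzmann \cite{Go} there is an integer $k$, depending only on $p$, with the following property. For every $e$, the map $I\mapsto(I_k,I_{k+1})$ identifies the Hilbert scheme $\Hilb^p(\PP^{e-1})$ with the scheme of pairs $(U,V)$, where $U$ and $V$ are spaces of forms of degrees $k$ and $k+1$, of codimensions $p(k)$ and $p(k+1)$, and every linear form multiplies $U$ into $V$.

Put $r_0(g)=(k+1)(2g-2)$. If $P\subset D$ has $r>r_0(g)$ points, then by B\'ezout's theorem the ideals of $P$ and $D$ agree in degrees $\le k+1$.

\smallskip
\emph{Step 1: the type of an embedding.}
For each minimal graph fix nonconstant monomials $m_1,\dots,m_e$ which generate $\CC[z]^H$. They embed every $X_F$ in $\CC^e$. Their divisors are supported on $E$ and the end curves, with multiplicities determined by the graph. So we can fix a sequence of blow-ups of double points, independent of $F$, after which $\fm_{X_F}\cO_{\tX}=\cO_{\tX}(-Z)$ for a cycle $Z\ge E$.

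Suppose that $C\cong C_P$ is $\QQ$-Cartier on $X_F$. The morphism $(m_1:\dots:m_e):\tX\to\PP^{e-1}$ sends $\tC_j\cap E$ to the tangent of the branch $C_j$. Hence the $\tC_j$ are disjoint. Also, $(Z,\tC_j)$ is the multiplicity of $C_j$, which is one. So $\tC$ is a cut. Since $C$ is $\QQ$-Cartier, $\cO_{\tX}(\tC)$ is the natural line bundle $\cO_{\tX}(-l'_C)$. Thus $\tC$ is the divisor of a series $f$ as in (S2).

We call the minimal graph, the admissible monomials and the cycle $l'_C$ the \emph{type} of the embedding. There are countably many types. We will prove the following.

\smallskip
\emph{Claim. Let $D^0,D^1$ be canonical curves of genus $g$, and let $P^i\subset D^i$ be finite sets with more than $r_0(g)$ points. If $C_{P^0}$ and $C_{P^1}$ have embeddings of the same type, then some morphism from an open subset of $\mathbb A^1$ to $\cM_g$ has both $[D^0]$ and $[D^1]$ in its image.}
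\smallskip

The Claim implies the theorem. Indeed, $\cM_g$ is of general type for $g\ge24$ \cite{EH}, so its rational curves lie in a countable union of proper subvarieties. Outside this union each type occurs for at most one point $[D]$, which excludes only countably many further points.

\smallskip
\emph{Step 2: a family with constant delta invariant.}
Let $(F_0,f_0)$ and $(F_1,f_1)$ describe the two embeddings, and let $l'$ be their common cycle. For $s\in\CC$ put
$$F_s=(1-s)F_0+sF_1,\qquad f_s=(1-s)f_0+sf_1,\qquad C_s=\{F_s=f_s=0\}/H\subset\CC^e .$$
We work near $s=0$; the same arguments apply near $s=1$.

The curve $\{F_0=f_0=0\}$ is a generically reduced complete intersection, hence it is reduced. So the $\{F_s=f_s=0\}$ form a flat family of reduced curves, and so do their quotients $C_s$. All of them pass through the origin. For small $s$, the system $F_s$ defines a splice quotient by (S1), and $f_s$ is a section of the nef line bundle $\cO(-l')$ on its resolution by (S2). Lemma \ref{lem:delta} and (S3) give
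$$\delta(C_s,0)\ge h^1(\cO(l'))-p_g=\delta(C_0,0).$$

We now use three standard facts on a flat family of reduced curves over a disc, taken in a good representative \cite{Te}, \cite[\S4]{BG}. The fibres are connected. The sum of the delta invariants of the points of a nearby fibre is at most $\delta(C_0,0)$. If equality holds, then the normalization of the total space is smooth over the disc and normalizes every fibre.

It follows that $\delta(C_s,0)=\delta(C_0,0)$, that the origin is the only singular point of $C_s$, and that $C_s$ is parametrized by $r$ discs which depend holomorphically on $s$. By connectedness each disc passes through the origin. For $s=0$ the discs are embedded and have distinct tangents, so this is true for small $s$ too. Their tangents at the origin form a set $P_s\subset\PP^{e-1}$ of $r$ points which vary continuously with $s$.

\smallskip
\emph{Step 3: recovering the projective curve.}
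By semicontinuity $\HF_{P_s}\ge\HF_{P_0}$ for small $s$; only the degrees below $r$ need to be considered. By \eqref{eq:HF},
$$\delta(C_s,0)\le\sum_i\big(r-\HF_{P_s}(i)\big)\le\sum_i\big(r-\HF_{P_0}(i)\big)=\delta(C_0,0).$$
The two ends are equal, so $\HF_{P_s}=\HF_{P_0}$.

The set $P^0$ spans $\PP^{g-1}$. So the differential of $C_{P^0}\cong C_0\subset\CC^e$ embeds $\PP^{g-1}$ linearly in $\PP^{e-1}$ and maps $P^0$ onto $P_0$. In particular $\HF_{P_0}$ agrees with $p$ at $k$ and $k+1$. Therefore
$$\Phi(s)=\big(I(P_s)_k,\ I(P_s)_{k+1}\big)$$
is a continuous map from a neighbourhood of $\{0,1\}$ to $\Hilb^p(\PP^{e-1})$, with $\Phi(0)\cong D^0$ and $\Phi(1)\cong D^1$.

\smallskip
\emph{Step 4: $\Phi$ is algebraic.}
Regard $s$ as a variable. Put $R=\big(\CC[s][[z]]/(F_s,f_s)\big)^H$ and $\mathfrak n=(m_1,\dots,m_e)\subset R$. The ring $G=\bigoplus_i\mathfrak n^i/\mathfrak n^{i+1}$ is generated over $\CC[s]$ by $e$ elements of degree one. Its $\CC[s]$-torsion is a finitely generated ideal, so it is killed by one nonzero polynomial. If $a\in\CC$ is not a root of this polynomial, then no $R/\mathfrak n^i$ has $(s-a)$-torsion. Hence $G/(s-a)$ is the associated graded ring of $R/(s-a)=\widehat{\cO}_{C_a,0}$.

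Let $T\subset\PP^{e-1}\times\mathbb A^1$ be $\operatorname{Proj}G$ with its reduced structure. We have shown that its fibre $T_s$ has support $P_s$ for all but finitely many $s$ near $0$ and $1$. So over a dense Zariski open subset of $\mathbb A^1$ the scheme $T$ is finite and \'etale, and the Hilbert function of its fibres agrees with $p$ at $k$ and $k+1$. On this subset $s\mapsto(I(T_s)_k,I(T_s)_{k+1})$ is a morphism to the projective scheme $\Hilb^p(\PP^{e-1})$. It extends to $\mathbb A^1$, and by continuity the extension agrees with $\Phi$ at $0$ and $1$. The parameters which give smooth connected curves form a Zariski open set containing $0$ and $1$, and this set maps to $\cM_g$. This proves the Claim and the theorem. \qed

\begin{rem}
Step 1 uses that the branches are smooth with distinct tangents. The argument does not decide whether every \emph{irreducible} curve germ is isomorphic to a $\QQ$-Cartier divisor on a splice quotient.
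\end{rem}

\end{document}
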